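\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\gotn}{{\mathfrak n}}
\newcommand{\e}{\varepsilon}
\newcommand{\oo}{\boldsymbol{\omega}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\pps}{\boldsymbol{\psi}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\der}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prova}{\noindent{\it Proof. }}
\newcommand{\EP}{\hfill\rule{2mm}{2mm}\vspace{0.2cm}}

\begin{document}

\title{\bf Strange non-chaotic attractors\\ in strongly dissipative forced systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
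\maketitle

\begin{abstract}
We study damped oscillators with an analytic quasi-periodic forcing, near a local extremum of the mechanical force. For Bryuno frequency vectors and large damping, bounded motions are always accompanied by a quasi-periodic one. We prove that this is false for generic frequency vectors, already with two frequencies. However large the damping, there are forcing terms arbitrarily close to a constant, in any prescribed complex strip, which produce a strange non-chaotic attractor and no almost periodic solution near the extremum. The result covers the varactor equation and the damped pendulum. It also shows that the non-perturbative theory of linear systems with two frequencies does not extend to nonlinear ones.
\end{abstract}

\section{Introduction}
\label{sec:1}

This paper is concerned with the bounded motions of the forced oscillator
\begin{equation}
\e\ddot x+\dot x+\e g(x)=\e f(\pps+\oo t),
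\label{eq:1.1}
\end{equation}
with damping coefficient $\gamma=1/\e>0$, frequency vector $\oo\in\RRR^d$ and initial phase $\pps\in\TTT^d=(\RRR/2\pi\ZZZ)^d$. The mechanical force $g$ and the forcing term $f(\pps)=\sum_{\nn}f_{\nn}\ee^{\ii\nn\cdot\pps}$ are real analytic. A \textit{response solution} is a quasi-periodic solution with frequency vector $\oo$. We write $|\nn|=|\nu_1|+\ldots+|\nu_d|$. We call $\oo$ \textit{non-resonant} if its components are rationally independent, and \textit{Bryuno} if
\[
\sum_{n\ge0}2^{-n}\max_{0<|\nn|\le2^n}\log\frac1{|\oo\cdot\nn|}<\infty .
\]

Extending \cite{GBD}, Gentile \cite{G} proved that, for Bryuno vectors and small $\e$, a response solution bifurcates from each zero of odd order of $g-f_{\vzero}$, and from no zero of even order. Among the problems left open in \cite{G} are whether this scenario survives without a Diophantine condition, and which attractors occur near zeroes of even order. For simple zeroes no condition on $\oo$ is needed \cite{GV1,WL}. For zeroes of higher odd order the condition was weakened in \cite{CFG,GV2}. These results may suggest that strong dissipation makes the arithmetic of $\oo$ irrelevant. We shall show that this is not so, by looking at the even case.

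\begin{hyp}\label{hyp:1}
The point $c_0\in\RRR$ is a zero of even order $\gotn$ of $g(x)-g(c_0)$.
\end{hyp}

Thus $c_0$ is any local extremum of a non-constant force. Examples are the varactor equation, with $g(x)=x^2$ and $c_0=0$, and the pendulum, with $g(x)=\sin x$ and $c_0=\pi/2$.

When $f_{\vzero}$ is close to $g(c_0)$, solutions which remain near $c_0$ may or may not exist. The natural question, modelled on Massera's theorem for periodic equations \cite{M}, is whether their existence forces that of a response solution. For Bryuno vectors and large damping a positive answer follows easily from \cite{G}. Our main result is that for generic $\oo$ the answer is negative, whatever bounds one imposes on $\e$ and on the size of $f-g(c_0)$. The response solution can be replaced by a \textit{strange non-chaotic attractor}, that is an invariant graph which has negative Lyapunov exponents and is discontinuous almost everywhere.

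Such attractors were named in \cite{GOPY} and observed numerically in the damped pendulum in \cite{RO}. Their place in the saddle-node bifurcation of concave scalar equations is described in \cite{NO,AJ}. Existence proofs are available for projective actions of linear systems \cite{H,Bj}, for forced interval maps \cite{J}, and for an open set of first order equations with large forcing and Diophantine frequencies \cite{F}. We know of no earlier proof for an oscillator of the form (\ref{eq:1.1}).

That the phenomenon occurs for small analytic forcings with only \textit{two} frequencies is contrary to what the linear theory suggests. Without inertia the varactor equation becomes the Riccati equation $\dot x+x^2=f$, which is the projective form of a Schr\"odinger equation. With two frequencies and $f$ small and analytic, the latter is almost reducible for every irrational frequency ratio, so that non-uniform hyperbolicity is excluded. This is a theorem of Hou and You \cite{HY}; see \cite{BJ,AvJ} for non-perturbative results on the lattice, and \cite{Bo} for their failure when there is one more frequency. A partial extension of this theory to nonlinear circle flows is given in \cite{KWYZ}. Our result shows that an arbitrarily small inertial term destroys the conclusion.

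The proof uses no tree expansion and no KAM scheme. Convexity turns the solutions of the adjoint variational equation into approximate subgradients of the critical value of $f_{\vzero}$. A variational principle of the type of \cite{BP} provides forcing terms for which all such subgradients nearly coincide. The idea of deducing non-degeneracy of extremals from second order bounds on a value function appears, for random Lagrangian systems, in \cite{KZ}. The first step of our construction uses a periodic solution of canard type \cite{BCDD} and its branching in complex time, which is absent for Riccati equations.

The theorems are stated in Section \ref{sec:2}. Section \ref{sec:3} contains the convexity argument. In Section \ref{sec:4} we show, with no Diophantine condition, that hyperbolicity on one scale propagates to all larger scales. In Section \ref{sec:5} we construct the first scale. The proofs are completed in Section \ref{sec:6}, and Section \ref{sec:7} discusses what remains open.

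\section{Setting the problem}
\label{sec:2}

Fix $I=[c_0-r_0,c_0+r_0]$, with $r_0$ so small that $g$ is holomorphic in a complex neighbourhood of $I$, $g''\neq0$ on $I\setminus\{c_0\}$, and $|g'|\le\gamma^2/8$ on $I$. The same interval can be used for all $\e\le1$. A solution is \textit{confined} if it is defined on the whole of $\RRR$ and takes values in $I$. For $\xi\ge1$ let $\mathcal H_\xi$ be the Hilbert space of real functions on the torus with norm
\[
\|f\|_\xi^2=\sum_{\nn}|f_{\nn}|^2\ee^{2\xi|\nn|}.
\]
It is compactly embedded in the space of continuous functions, and $\|f\|_\infty\le2\|f\|_\xi$ if $d=2$.

\begin{theorem}\label{thm:1}
Under Assumption \ref{hyp:1}, the following holds for every $\e>0$ with at most one exception, and with no exception if $g$ is even about $c_0$. For all $\xi\ge1$ and $\kappa>0$ there is an open dense set $\mathcal O\subset\RRR^2$ such that, for every non-resonant $\oo\in\mathcal O$, there is a forcing term with $\|f-g(c_0)\|_\xi<\kappa$ for which (\ref{eq:1.1}) has the following properties.
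\begin{itemize}
\item[(i)] Confined solutions exist for every $\pps$, and they satisfy $|x-c_0|\le r_0/2$. None of them is almost periodic.
\item[(ii)] There is a semicontinuous function $X:\TTT^2\to I$ such that, for almost every $\pps$, the function $t\mapsto X(\pps+\oo t)$ is a solution with two negative Lyapunov exponents. It attracts all solutions with the same phase and sufficiently close initial data.
\item[(iii)] Every function which coincides with $X$ almost everywhere is discontinuous at almost every point.
\end{itemize}
\end{theorem}

The next result shows that an arithmetic condition is really needed in the theory of (\ref{eq:1.1}). Part (a) is a consequence of \cite{G}, and is included for comparison.

\begin{theorem}\label{thm:2}
Under Assumption \ref{hyp:1}, let $d\ge2$ and let $r_0$ be small enough.
\begin{itemize}
\item[(a)] If $\oo\in\RRR^d$ is Bryuno and $\xi\ge1$, there is $\e_0>0$ with the following property. If $\e<\e_0$, $\|f-g(c_0)\|_\xi\le1$, and some solution satisfies $|x(t)-c_0|\le r_0/2$ for all $t$, then there is a confined analytic response solution.
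\item[(b)] There is a residual set of $\oo\in\RRR^d$ such that, for all rational $\e\in(0,1]$ but at most one, all $\xi\ge1$ and all $\kappa>0$, properties (i)--(iii) hold on $\TTT^d$ for some $f$ with $\|f-g(c_0)\|_\xi<\kappa$.
\end{itemize}
\end{theorem}

The set $\mathcal O$ contains a dense set of Diophantine vectors. Hence Theorem \ref{thm:1} also shows that the threshold $\e_0$ in (a) is not bounded away from zero on the Diophantine vectors of any open set.

For the proofs we normalise the equation. After a translation, and possibly the reflection $x\mapsto-x$, we may assume that $c_0=0$, $g(0)=0$ and $g''\ge0$ on $I$. Since $\e$ is fixed in Theorem \ref{thm:1}, we may rescale time so that $\gamma=4$; this multiplies $g$, $f$ and $\oo$ by positive constants. We are then dealing with
\begin{equation}
\ddot x+4\dot x+g(x)=F(t),\qquad |g'|\le2\ \hbox{ on }I .
\label{eq:2.1}
\end{equation}
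As $g''(x)\ge c\,x^{\gotn-2}$ on $I$, we have
\begin{equation}
B(x,y):=g(y)-g(x)-g'(x)(y-x)\ge c\,|y-x|^{\gotn},\qquad x,y\in I .
\label{eq:2.2}
\end{equation}
The letters $c,C$ denote positive constants which may change from line to line. Until Section \ref{sec:6} we take $d=2$.

\section{The critical average and the adjoint equation}
\label{sec:3}

In this section $F$ is bounded and continuous, and the constants depend only on $g$ and $I$. A confined solution satisfies
\begin{equation}
\dot x(t)=\int_0^\infty\ee^{-4s}\big(F-g(x)\big)(t-s)\,\der s .
\label{eq:3.1}
\end{equation}
Hence $|\dot x|,|\ddot x|\le C$ if $|F|\le1$, and any sequence of such solutions has a subsequence converging locally in $C^1$. The confined solutions are exactly the $I$-valued fixed points of the operator
\begin{equation}
\mathcal T_Fx(t)=\int_0^\infty s\,\ee^{-2s}\big(4x-g(x)+F\big)(t-s)\,\der s ,
\label{eq:3.2}
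\end{equation}
which is increasing in both $x$ and $F$.

\begin{lemma}\label{lem:comp}
There is $m_0\in(0,1]$ such that, if $|F|\le m_0$, all confined solutions satisfy $|x|\le r_0/2$. If moreover some forcing $\tilde F\le F$ admits a confined solution, then $F$ admits a largest confined solution.
\end{lemma}

\prova For $F=0$ the energy decreases and the origin is the only equilibrium, so the only confined solution is $x=0$. The first assertion follows by compactness. Take also $m_0<g(\pm r_0)$. Then $\mathcal T_Fr_0\le r_0$. The iterates $\mathcal T_F^kr_0$ decrease and stay above every confined solution for $\tilde F$ or for $F$. Their limit is the required solution.\EP

For $\|f\|_\infty\le m_0/4$, let $\mu(f)$ be the least $\mu$ such that $F(t)=f(\pps+\oo t)+\mu$ admits a confined solution for every $\pps$. The set of such $\mu$ is closed. It contains $-\min f$, by comparison with $\tilde F=0$, and it is bounded below by $-\max f$, by (\ref{eq:3.1}) and $g\ge0$. Using Lemma \ref{lem:comp} once more we get
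\begin{equation}
|\mu(f)|\le\|f\|_\infty,\qquad|\mu(f)-\mu(\tilde f)|\le\|f-\tilde f\|_\infty .
\label{eq:3.3}
\end{equation}
We call $F$ \textit{critical} if $|F|\le m_0/2$, $F$ admits a confined solution, and $F-\eta$ admits none for any $\eta>0$. If $\oo$ is non-resonant, limits of translates of one confined solution give confined solutions for all phases. In that case $f(\pps+\oo t)+\mu(f)$ is critical for every $\pps$. The same is true if $f$ depends only on $\nn\cdot\pps$, with $\oo\cdot\nn\ne0$.

Given a confined solution $x$, the equation
\[
u(t)=\int_0^\infty\ee^{-4s}\big(u^2+g'(x)\big)(t+s)\,\der s
\]
has a unique solution with $|u|\le1$, by contraction. It satisfies $\dot u=4u-u^2-g'(x)$. If $\tilde u$ corresponds to another confined solution $\tilde x$, possibly with another forcing, subtracting the two equations gives
\begin{equation}
|u(t)-\tilde u(t)|\le C\int_0^\infty\ee^{-2s}|x-\tilde x|(t+s)\,\der s .
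\label{eq:3.4}
\end{equation}
With $x$ we associate the functions
\[
\Lambda(t)=\int_0^tu(s)\,\der s,\qquad P(t)=\ee^{\Lambda(t)} .
\]
Then $\Lambda$ is $1$-Lipschitz, and $P$ solves the \textit{adjoint equation}
\begin{equation}
\ddot P-4\dot P+g'(x)P=0 .
\label{eq:3.5}
\end{equation}
The variational operator factorises: for any function $w$,
\begin{equation}
\ddot w+4\dot w+g'(x)w=\dot v+uv,\qquad\hbox{where } v=\dot w+(4-u)w .
\label{eq:3.6}
\end{equation}
If $y$ is a confined solution for a forcing $\tilde F$ and $w=y-x$, it follows that
\begin{equation}
\frac{\der}{\der t}(Pv)=P\,\big(\tilde F-F-B(x,y)\big).
\label{eq:3.7}
\end{equation}
For $|F|,|\tilde F|\le1$ and $t_1<t_2$ we obtain from (\ref{eq:2.2}) the basic inequality
\begin{equation}
c\int_{t_1}^{t_2}P\,|y-x|^{\gotn}\,\der t\le\int_{t_1}^{t_2}P\,(\tilde F-F)\,\der t+C\big(P(t_1)+P(t_2)\big).
\label{eq:3.8}
\end{equation}

\begin{lemma}\label{lem:crit}
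If $F$ is critical and $x$ is confined, then $\inf_t|\Lambda(t+S)-\Lambda(t)|=0$ for every $S>0$.
\end{lemma}

\prova Otherwise $\dot v+uv=0$ is uniformly contracting or uniformly expanding, so that $\dot v+uv=-1$ has a bounded solution. As $4-u\ge3$, (\ref{eq:3.6}) provides a bounded $w$ with $\ddot w+4\dot w+g'(x)w=-1$. For small $\eta>0$, the function $x+\eta w$ is a confined solution for a forcing $F-\eta+O(\eta^2)\le F-\eta/2$. By Lemma \ref{lem:comp} this contradicts criticality.\EP

For $z\in\RRR$ and $\rho\ge1$, let $p_z$ be the probability density proportional to $P$ on $[z-\rho,z+\rho]$ and zero elsewhere. The normalising integral is at least $P(z)$, because $|u|\le1$. We write $\hat p(\Omega)=\int p(t)\ee^{\ii\Omega t}\der t$.

\begin{lemma}\label{lem:rigid}
Let $f^*\in\mathcal H_\xi$ and $r>0$ satisfy $\|f^*\|_\infty+8r\le m_0/4$. There is $f$ with $\|f-f^*\|_\xi\le2r$ and with the following property. Let $x$ be a confined solution for $f(\pps+\oo t)+\mu(f)$, with any $\pps$. If $P(z\pm\rho)\le sP(z)$ and $P(z'\pm\rho)\le sP(z')$, then
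\begin{equation}
|\hat p_z(\oo\cdot\nn)-\hat p_{z'}(\oo\cdot\nn)|\le C\sqrt{s/r}\;\ee^{\xi|\nn|}\qquad\forall\nn\in\ZZZ^2 .
\label{eq:3.9}
\end{equation}
\end{lemma}

\prova Let $f$ maximise $\mu(f)-\|f-f^*\|_\xi^2/r$ on the closed ball of radius $4r$ about $f^*$. The maximum exists since $\mu$ is weakly continuous on the ball. Comparison with $f^*$ and (\ref{eq:3.3}) give $\|f-f^*\|_\xi\le2r$. By maximality and the parallelogram identity,
\[
\mu(f+\varphi)+\mu(f-\varphi)-2\mu(f)\le2\|\varphi\|_\xi^2/r\qquad\hbox{for }\|\varphi\|_\xi\le2r .
\]
Apply (\ref{eq:3.8}) on the two intervals, taking for $y$ confined solutions for $f\pm\varphi+\mu(f\pm\varphi)$ with the same phase. With $\varphi$ evaluated at $\pps+\oo t$, we find
\[
\int p_z\varphi+\mu(f+\varphi)-\mu(f)\ge-Cs,\qquad-\int p_{z'}\varphi+\mu(f-\varphi)-\mu(f)\ge-Cs .
\]
Hence $\int(p_{z'}-p_z)\varphi\le Cs+2\|\varphi\|_\xi^2/r$. If $s\le r$, take for $\varphi$ the real multiples of $\cos(\nn\cdot\pps)$ and $\sin(\nn\cdot\pps)$ with norm $\sqrt{rs}$; this gives (\ref{eq:3.9}). If $s>r$ the bound is trivial.\EP

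\section{Multiscale analysis}
\label{sec:4}

Our aim is to show that $\Lambda(t)/t$ cannot tend to zero. For that to happen the graph of $\Lambda$ would need many high peaks, and we shall see that (\ref{eq:3.9}) forces high peaks to be rare.

Let $J$ be a closed interval with a marked point $t_J$, its \textit{bottom}, which may be an infinite endpoint. The bottom divides $J$ into a \textit{left side} and a \textit{right side}, one of which may be empty. For $0<L\le1$ we say that $J$ is an \textit{$(L,\ell)$-valley} if
\[
\Lambda(t)-\Lambda(s)\ge L|t-s|-\ell\qquad\hbox{for all $t\in J$ and all $s$ between $t_J$ and $t$.}
\]
A \textit{$T$-partition} consists of a set $Z\subset\RRR$ whose points are at mutual distance at least $T$, and of a bottom in each of the closed intervals into which $Z$ divides $\RRR$. A confined solution has \textit{property $H(L,\ell,T)$} if there is a $T$-partition into $(L,\ell)$-valleys.

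Given a $T$-partition and $\rho<T/2$, a side is \textit{short} if its length is less than $\rho$. A point $z\in Z$ is a \textit{peak} if neither of the two sides adjacent to it is short. The peaks divide $\RRR$ into closed intervals, which we call \textit{blocks}.

\begin{lemma}\label{lem:blocks}
(a) Each block $W$ has a point $t_W$, possibly infinite, such that in $W$ all right sides lying to the left of $t_W$, and all left sides lying to the right of $t_W$, are short.

(b) Suppose that all blocks are $(L,\ell)$-valleys, and that the distance between any two peaks is either at most $\ell'$ or at least $T'>2\ell'$. Then $H(L,\ell+2\ell',T')$ holds.
\end{lemma}

\prova (a) No interval of the partition has two short sides. If the right side of one interval is not short, the left side of the next interval in $W$ is short, since their common endpoint is not a peak. Hence the right side of that interval is not short, and so on. Let $t_W$ be the bottom of the first interval whose right side is not short. If there is no such interval take $t_W=\sup W$; if there are some, but no first one, take $t_W=-\infty$.

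(b) Choose a maximal set of peaks at mutual distance at least $T'$. Every other peak is within $\ell'$ of a chosen one. Each of the new intervals is therefore a block extended by at most $\ell'$ at each end. Keep the same bottom and use that $\Lambda$ is $1$-Lipschitz.\EP

\begin{lemma}\label{lem:gap}
Let $\beta$ be irrational and $M\ge2$. There is $R\ge M$ such that every integer $j$ with $\dist(j\beta,\ZZZ)\le1/(4M^2)$ satisfies either $|j|\le R/M$ or $|j|>R$.
\end{lemma}

\prova If no $j_0\in[1,M]$ satisfies the inequality, take $R=M$. Otherwise $\beta=(i_0\pm\theta)/j_0$, with $i_0\in\ZZZ$ and $0<\theta\le1/(4M^2)$, and we take $R=1/(4\theta)$. Let $|j|\le R$. If $ji_0/j_0\notin\ZZZ$, then $\dist(j\beta,\ZZZ)\ge3/(4j_0)$, which is too large. If $ji_0/j_0\in\ZZZ$, then $\dist(j\beta,\ZZZ)=|j|\theta/j_0$, and the inequality gives $|j|\le R/M$.\EP

In the next two lemmas $L_0\in(0,1/2]$ is given, $\oo$ is non-resonant, $f$ and $r$ are as in Lemma \ref{lem:rigid}, and $x$ is a confined solution for $f(\pps+\oo t)+\mu(f)$. The constants $C$ and $N_0$ depend only on $g$, $I$, $L_0$, $\xi$ and an upper bound on $|\oo|$.

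\begin{lemma}\label{lem:step}
There is an integer $N_0\ge6/L_0$ with the following property. Suppose that
\begin{equation}
\ell\ge\max\{N_0,\log(1/r)\},\qquad|\oo\cdot\nn|>1/\ell\quad\hbox{for }0<|\nn|<N_0 .
\label{eq:4.1}
\end{equation}
If $H(L,\ell,N^4\ell)$ holds with $L\ge L_0$ and an integer $N\ge N_0$, then $H(L-3/N,\ell_1,(2N)^4\ell_1)$ holds for some $\ell_1\ge\ell$.
\end{lemma}

\prova Set $T=N^4\ell$ and define the peaks with $\rho=N^3\ell$. Let $t_W\le s<t$ in a block $W$. The partition cuts $[s,t]$ into at most $2+(t-s)/T$ pieces. By Lemma \ref{lem:blocks}(a), on each piece $\Lambda$ increases by at least $L$ times its length, minus $\ell+2\rho$. The same argument applies to the left of $t_W$. Hence every block is an $(L-3/N,6\rho)$-valley.

We claim that there is $T'\ge N^8\ell$ such that any two peaks $z,z'$ satisfy
\begin{equation}
|z-z'|\le CN^{-8}T'\qquad\hbox{or}\qquad|z-z'|\ge T' .
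\label{eq:4.2}
\end{equation}
For $N_0$ large we have $6\rho+2CN^{-8}T'\le(2N)^{-4}T'$. The assertion then follows from Lemma \ref{lem:blocks}(b), with $\ell_1=(2N)^{-4}T'$.

At a peak we have $P(t)\le\ee^{\ell-L_0|t-z|}P(z)$ for $|t-z|\le\rho$. Therefore $\int p_z\ee^{L_0|t-z|/2}\le\ee^{C\ell}$ and, by Jensen's inequality,
\begin{equation}
\int p_z|t-z|\,\der t\le C\ell,\qquad\int p_z\ee^{a|t-z|}\der t\le\ee^{Ca\ell}\quad\hbox{for }0\le a\le L_0/2 .
\label{eq:4.3}
\end{equation}
Lemma \ref{lem:rigid}, with $s=\ee^{\ell-L_0\rho}$, gives
\begin{equation}
|\hat p_z(\oo\cdot\nn)-\hat p_{z'}(\oo\cdot\nn)|\le\ee^{-L_0N^3\ell/4+\xi|\nn|}\qquad\forall\nn\in\ZZZ^2.
\label{eq:4.4}
\end{equation}
By Dirichlet's theorem we can fix a primitive $\nn$ with
\[
q:=|\nn|\le N\ell,\qquad0<\delta:=\oo\cdot\nn\le C/(N\ell).
\]
By (\ref{eq:4.1}), $q\ge N_0$. From (\ref{eq:4.3}) we have $|\hat p_z(\delta)-\ee^{\ii\delta z}|\le C\delta\ell$, so that (\ref{eq:4.4}) yields
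\begin{equation}
\dist\big(\delta(z'-z),2\pi\ZZZ\big)\le C(\delta\ell+\ee^{-N}).
\label{eq:4.5}
\end{equation}
If $\delta\ell\le N^{-8}$, this proves (\ref{eq:4.2}) with $T'=1/\delta$.

Suppose now that $\delta\ell>N^{-8}$. Then (\ref{eq:4.5}) gives an integer $j$ with
\begin{equation}
|z'-z-2\pi j/\delta|\le C\ell .
\label{eq:4.6}
\end{equation}
Complete $\nn$ to a basis $\nn,\nn'$ of $\ZZZ^2$ with $|\nn'|\le q$. Set $\Omega=\oo\cdot\nn'$ and $\beta=\Omega/\delta$, which is irrational. Since $\Omega\nn-\delta\nn'=\pm(\omega_2,-\omega_1)$, we have $|\Omega|\le C/q$. We shall test (\ref{eq:4.4}) on the function
\[
\Phi(t)=\ee^{\ii\Omega t}\sum_{k=0}^{h-1}\binom{-\beta}{k}\big(\ee^{\ii\delta t}-1\big)^k,\qquad h=N+\lceil N\ell/q\rceil .
\]
It satisfies $\Phi(0)=1$ and $\Phi(t+2\pi j/\delta)=\ee^{2\pi\ii j\beta}\Phi(t)$. Its derivative telescopes:
\[
\dot\Phi(t)=-\ii\delta h\binom{-\beta}{h}\ee^{\ii\Omega t}\big(\ee^{\ii\delta t}-1\big)^{h-1}.
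\]
Since $|\binom{-\beta}{k}|\le(|\beta|+h)^k/k!$ for $k\le h$, we obtain for all real $t$
\[
|\Phi(t)-1|\le\frac{(A|t|)^h}{h!}\le2^{-h}\ee^{2A|t|},\qquad A:=|\Omega|+h\delta\le C\Big(\frac1q+\frac1\ell\Big).
\]
For $N_0$ large we have $2A\le L_0/2$; moreover $A\ell\le Ch/N$. Thus (\ref{eq:4.3}) and (\ref{eq:4.6}) give
\begin{equation}
\Big|\int p_z\Phi(t-z)\,\der t-1\Big|+\Big|\int p_{z'}\Phi(t-z)\,\der t-\ee^{2\pi\ii j\beta}\Big|\le2^{1-h}\ee^{Ch/N}\le2^{-N/2}.
\label{eq:4.7}
\end{equation}

On the other hand, $\Phi(t-z)$ is a linear combination of the exponentials with frequencies $\oo\cdot(\nn'+k\nn)$, $0\le k<h$, and $|\nn'+k\nn|\le hq\le3N^2\ell$. As $|\beta|\le CN^8\ell/q\le CN^7h$, the sum of the moduli of the coefficients is at most
\[
\sum_{k<h}\frac{2^k(|\beta|+h)^k}{k!}\le\big(2\ee(|\beta|/h+1)\big)^h\le\ee^{CN^2\ell\log N}.
\]
By (\ref{eq:4.4}) the two integrals in (\ref{eq:4.7}) differ by at most $\ee^{-N}$. Hence $\dist(j\beta,\ZZZ)\le1/(4N^{16})$. Apply Lemma \ref{lem:gap} with $M=N^8$ and set $T'=R/\delta\ge N^8\ell$. Then (\ref{eq:4.6}) gives (\ref{eq:4.2}).\EP

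\begin{lemma}\label{lem:exp}
Suppose that (\ref{eq:4.1}) and $H(2L_0,\ell,N_0^4\ell)$ hold. If $\chi=\lim_{t\to+\infty}\Lambda(t)/t$ exists, then $|\chi|\ge L_0$.
\end{lemma}

\prova Condition (\ref{eq:4.1}) persists when $\ell$ increases. We may thus iterate Lemma \ref{lem:step} with $N=2^kN_0$, and the total loss of slope is at most $6/N_0\le L_0$. We obtain $H(L_0,\ell_k,T_k)$ with $T_k\to\infty$ and $\ell_k/T_k\to0$. The interval $[0,T_k]$ contains an interval $[s,t]$ of length at least $T_k/4$ lying in a single side, so that $|\Lambda(t)-\Lambda(s)|\ge L_0(t-s)-\ell_k$. Since $\Lambda(t)-\Lambda(s)=\chi(t-s)+o(T_k)$, the assertion follows.\EP

\section{The first scale: a resonant forcing with two wells}
\label{sec:5}

We now verify the hypotheses of Lemma \ref{lem:exp} near a slow periodic forcing. For such a forcing $\Lambda$ has one peak in every period. We have to show that, after the perturbation provided by Lemma \ref{lem:rigid}, only a small fraction of the peaks survives.

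\subsection{Constant and slowly varying forcings}

Let $F=m\in(0,m_0]$ be constant. There are two equilibria $a_-<0<a_+$ in $I$. The first is a saddle, whose positive eigenvalue we call $\lambda_-$. The second is a stable node, with eigenvalues $-\lambda_+$ and $\lambda_+-4$. Here $0<\lambda_\pm<1$, and $u=\pm\lambda_\pm$ at $a_\pm$. The energy decreases along solutions and is lower at $a_+$ than at $a_-$. Hence every other confined solution is heteroclinic from $a_-$ to $a_+$. Set
\[
\lambda(m)=\tfrac12\min\{\lambda_-(m),\lambda_+(m)\},\qquad\lambda(0)=0 .
\]

\begin{lemma}\label{lem:ratio}
For every $\e$ with at most one exception, $\lambda_+(m)/\lambda_-(m)\notin\ZZZ$ for all small $m>0$. There is no exception if $g$ is even.
\end{lemma}

\prova The ratio is not affected by rescaling time, so we use the original $\gamma$ and $g$. Then $g'(a_\pm)=\pm\gamma\lambda_\pm-\lambda_\pm^2$. Since $g'(a_+)/g'(a_-)\to-1$, the ratio tends to $1$ as $m\to0$. If it equals $1$, then
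\[
\big(g'(a_+)-g'(a_-)\big)^2+2\gamma^2\big(g'(a_+)+g'(a_-)\big)=0 .
\]
The left hand side is analytic in $m^{1/\gotn}$ at the origin, and its first term is positive for $m>0$. It can vanish identically for at most one $\gamma$, and for none if $g$ is even.\EP

From now on $\e$ is not exceptional, and $m_0$ is so small that $\lambda_+/\lambda_-\notin\ZZZ$ on $(0,m_0]$.

\begin{lemma}\label{lem:adiab}
For each $m_1\in(0,m_0]$ there are $S,\eta>0$ with the following property. Let $V:\RRR\to[0,m_0]$ be $\eta$-Lipschitz, let $|F-V|\le\eta$, and let $V\ge m_1$ on a compact interval $J$. Then for every confined solution there is $t_*\in J$ such that, in $J$,
\[
u<-\lambda(V)\quad\hbox{for }t<t_*,\qquad u>\lambda(V)\quad\hbox{for }t>t_*+S .
\]
\end{lemma}

\prova Consider the confined solutions with constant forcing $m\in[m_1,m_0]$ and $u(0)\ge-\lambda(m)$. Their data $(m,x(0),\dot x(0))$ form a compact set which contains no saddle. They all converge to the corresponding node, uniformly because the node is a hyperbolic sink. By (\ref{eq:3.4}) there is $S$ such that they all satisfy $u(t)\ge3\lambda(m)/2$ for $t\ge S$.

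By compactness and (\ref{eq:3.4}), the following then holds for $\eta$ small: if $t\in J$ and $u(t)\ge-\lambda(V(t))$, then $u>\lambda(V)$ on $[t+S,t+2S]$. Let $t_*$ be the first such $t$, or the right endpoint of $J$ if there is none, and apply this fact at $t_*$, $t_*+S$, $t_*+2S$, and so on.\EP

\subsection{The periodic reference solution}

Let $\xi$, $\kappa$ and an open ball $U\subset\RRR^2$ be given. Choose a basis $\nn,\nn'$ of $\ZZZ^2$ and numbers $0<\alpha_1<\alpha_2$ such that $U$ contains all $\oo$ with
\begin{equation}
\delta:=\oo\cdot\nn>0\ \hbox{ small enough},\qquad\oo\cdot\nn'\in(\alpha_1,\alpha_2).
\label{eq:5.1}
\end{equation}
This is possible because $U$ contains a non-zero vector with rational direction. For $\tau\in[-1,1]$ set $\tau^\pm=\max\{\pm\tau,0\}$ and
\[
V_\tau(\phi)=\kappa_0\big(1-\cos(\phi-\sigma)+\tau^+\big)\big(1-\cos(\phi+\sigma)+\tau^-\big),\qquad f^*(\pps)=V_\tau(\nn\cdot\pps).
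\]
We fix $\kappa_0>0$ so that $\|f^*\|_\xi\le\kappa/4$ and $0\le V_\tau\le m_0/8$ for all $\tau$ and $\sigma$. For $\tau=0$ there are two wells, at $\phi=\pm\sigma$, and $\tau$ lifts one of them.

For $y\in(0,1]$ define
\[
L(y)=\min\{\lambda(m):\kappa_0(1-\cos(y/2))^2\le m\le m_0\}.
\]
Then $\lambda(V_\tau(\phi))\ge L(y)$ whenever $\dist(\phi,2\pi\ZZZ)\ge y\ge2\sigma$. Set
\[
L_0=L(1)/4,\qquad b=L_0\,L(L_0),\qquad\rho=2L_0/\delta,\qquad E=\sigma/\delta .
\]
The order of the choices is important. The numbers $L_0$ and $b$ do not depend on $\sigma$. We take $\sigma$ small in terms of all that has been fixed so far, and then $\delta$ small in terms of $\sigma$. Constants denoted by $C$ do not depend on $\sigma,\tau,\delta$.

Let $S,\eta$ be given by Lemma \ref{lem:adiab} for $m_1=\kappa_0(1-\cos\sigma)^2$.

\begin{lemma}\label{lem:first}
Let $|F(t)-V_\tau(\delta t)|\le\eta$ and let $x$ be confined. The intervals determined by $Z=2\pi\delta^{-1}\ZZZ$ can be given bottoms so that, with the above $\rho$, the following holds.

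(a) Across an interval with a short left side, $\Lambda$ increases by at least $4\pi L_0/\delta$. Across an interval with a short right side it decreases by at least that amount. Every block is a $(2L_0,8\pi/\delta)$-valley.

(b) If $z$ is a peak and $|t-z|\le\rho$, then $P(t)\le\ee^{6E}P(z)$. If also $|t-z|\ge2y/\delta$, with $2\sigma\le y\le L_0$, then $P(t)\le\ee^{6E-yL(y)/\delta}P(z)$. In particular $P(z\pm\rho)\le\ee^{6E-b/\delta}P(z)$.
\end{lemma}

\prova In each interval apply Lemma \ref{lem:adiab} to the part at distance at least $2E$ from $Z$, and take $t_*$ as the bottom. For $\delta$ small $S\le E$, so the inequalities of that lemma fail on a subset of each side of measure at most $3E$. Hence, for $s$ between the bottom and $t$,
\[
\Lambda(t)-\Lambda(s)\ge\Big|\int_s^t\lambda(V_\tau(\delta t'))\,\der t'\Big|-6E .
\]
This gives (b). If the left side is short, the right side contains all the points of the interval at distance at least $1/\delta$ from $Z$. The increase of $\Lambda$ is then at least $(2\pi-2)4L_0/\delta-\rho-6E\ge4\pi L_0/\delta$. Short right sides are treated in the same way. The assertion on blocks follows from Lemma \ref{lem:blocks}(a), since the incomplete periods at the ends of a time interval have total length at most $4\pi/\delta$.\EP

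Consider the critical periodic forcing
\[
F^*(t)=V_\tau(\delta t)+\mu^*,\qquad\mu^*=\mu(f^*)\le0 .
\]
Integrating (\ref{eq:2.1}) over an interval of length $\delta^{-1/2}$ around a zero of $V_\tau(\delta t)$, we find $\mu^*\ge-C\sqrt\delta$. So Lemma \ref{lem:first} applies. The largest confined solution $x^*$ has period $2\pi/\delta$, and so does the associated $u^*$. By Lemma \ref{lem:crit}, $u^*$ has zero average, hence $P^*$ is periodic. Consequently no side is short, every $z\in Z$ is a peak for $x^*$, and $P^*(z)=1$.

The solution $x^*$, and with it $u^*$ and $P^*$, depends continuously on $(\tau,\delta)$. Indeed $\mu^*$ is continuous by Lemma \ref{lem:comp}: for the dependence on $\delta$, note that $x^*(\alpha t)$ solves (\ref{eq:2.1}) with forcing $F^*(\alpha t)+O(|\alpha-1|)$. Moreover (\ref{eq:3.8}), used on long intervals, shows that $x^*$ is the only confined solution with period $2\pi/\delta$. Continuity follows by compactness.

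\begin{lemma}\label{lem:tie}
For every small $\delta$ there is $\tau=\tau(\delta)$ such that $u^*(0)=0$.
\end{lemma}

\prova For $\tau=1$ we can apply Lemma \ref{lem:adiab} on $[0,\pi/\delta]$. If $u^*(0)\ge0$, then $u^*>0$ on $(S,\pi/\delta]$, so that $P^*(\rho)\ge\ee^{-S}$. This contradicts Lemma \ref{lem:first}(b), since $6\sigma<b$. For $\tau=-1$ we apply Lemma \ref{lem:adiab} on $[-\pi/\delta,0]$. If $u^*(0)\le0$, then $u^*<0$ on $[-\pi/\delta,-S)$, so that $P^*(-\rho)\ge\ee^{-S}$, again a contradiction. Hence $u^*(0)$ changes sign as $\tau$ varies.\EP

For this value of $\tau$ the solution $x^*$ makes a fast transition between the two wells. The next lemma shows that the transition is visible in the Fourier transform of $P^*$. It is the only step which fails for the Riccati equation, where $\lambda_+=\lambda_-$.

\begin{lemma}\label{lem:fourier}
There is $C_1$, independent of $\sigma$, with the following property. Given $\Omega_0>0$, for all small $\delta$ and $\tau=\tau(\delta)$ there is $\Omega\in[\Omega_0,C_1E]$ such that
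\begin{equation}
\Big|\int_{-\rho}^{\rho}P^*(t)\,\ee^{\ii\Omega t}\der t\Big|>\ee^{-E}.
\label{eq:5.2}
\end{equation}
\end{lemma}

\prova Let $\Pi$ be equal to $P^*$ on $[-\rho,\rho]$ and to zero elsewhere. By Cauchy's existence theorem, applied to (\ref{eq:2.1}) and (\ref{eq:3.5}), there is $a>0$ independent of $\sigma,\tau,\delta$ such that $P^*$ is holomorphic for $|{\rm Im}\,t|\le a$, with $|P^*(t)|\le CP^*({\rm Re}\,t)$. Shifting the contour and using Lemma \ref{lem:first}(b), we obtain
\[
|\hat\Pi(\Omega)|\le C\rho\,\ee^{6E-a|\Omega|}+C|\Omega|^{-1}\ee^{6E-b/\delta}.
\]
Take $C_1=7/a$ and $7\sigma\le b$. Suppose that the assertion fails along a sequence $\delta\to0$, so that $E\to\infty$. Let $Q$ be the entire function whose Fourier transform is the restriction of $\hat\Pi$ to $[-\Omega_0,\Omega_0]$. By Plancherel's theorem, for $E$ large,
\begin{equation}
\|\Pi-Q\|_{L^2(\RRR)}\le\ee^{-E/2}.
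\label{eq:5.3}
\end{equation}

\textit{A polynomial bound on $Q$.} Since $P^*(0)=1$ and $|u^*|\le1$, on the real axis we have
\[
\log|Q(t)|\le\min\{|t|,6E\}+|Q(t)-\Pi(t)| .
\]
The functions $Q(\zeta)\ee^{\pm\ii\Omega_0\zeta}$ are bounded in the half-planes $\pm{\rm Im}\,\zeta\ge0$. Hence $\log|Q(\zeta)|-\Omega_0|{\rm Im}\,\zeta|$ is at most the Poisson integral of the right hand side. By (\ref{eq:5.3}) and the Cauchy--Schwarz inequality, on any fixed disc $D$ this gives
\[
\log|Q(\zeta)|\le C_D\log E+C|{\rm Im}\,\zeta|^{-1/2}.
\]
The last term is integrable and $\log|Q|$ is subharmonic. Averaging over unit discs, we conclude that
\begin{equation}
|Q|\le E^{C_D}\quad\hbox{on every fixed disc }D ,
\label{eq:5.4}
\end{equation}
with $C_D$ independent of $\delta$.

\textit{The limiting solution.} Along a subsequence $\tau(\delta)$ converges. Then $F^*$ tends, locally uniformly in the complex plane, to a constant $m\in[m_1,m_0]$. We may assume that $(x^*,P^*)$ tends locally on $\RRR$ to a confined solution $x$ for the forcing $m$ and to its adjoint $P$. As $u(0)=0$, this solution is not an equilibrium, so it is heteroclinic. Set $\vartheta=2\pi/\lambda_-$.

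Let $t_1$ be large. By the analytic parametrisation of the unstable manifold, $x$ extends to ${\rm Re}\,t\le-t_1+1$ as a holomorphic function of $\ee^{\lambda_-t}$ with values near $a_-$. It has period $\ii\vartheta$ there. It also extends to the half-strip ${\rm Re}\,t\ge t_1-1$, $|{\rm Im}\,t|\le\vartheta+1$, with values near the node $a_+$, and there
\begin{equation}
(x(t)-a_+,\dot x(t))=\ee^{-\lambda_+t}\big(K(1,-\lambda_+)+o(1)\big),\qquad{\rm Re}\,t\to+\infty .
\label{eq:5.5}
\end{equation}
We have $K\ne0$. Indeed, apply (\ref{eq:3.6}) to $w=\dot x$: the product $Pv$ is constant. It is not zero, since $\dot w=-(4-u)w$ has no non-zero solution bounded on $\RRR$. As $u-\lambda_+$ decays exponentially by (\ref{eq:3.4}), $\ee^{\lambda_+t}|v(t)|$ stays bounded away from zero as $t\to+\infty$, and this excludes $K=0$.

\textit{Monodromy.} Continue $(x,P)$ analytically along the rectangle
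\[
t_1\ \to\ -t_1\ \to\ -t_1+\ii\vartheta\ \to\ t_1+\ii\vartheta\ \to\ t_1 .
\]
On the last two sides the continuation of $x$ is $x(t-\ii\vartheta)$. It therefore exists and remains in the domain of $g$, and $P$ can be continued since (\ref{eq:3.5}) is linear. Cover the path with a fixed finite chain of small discs. By continuous dependence, for $\delta$ small $(x^*,P^*)$ can be continued along the same chain, and the continuations converge to those of $(x,P)$.

By (\ref{eq:5.4}), the continuation of $P^*-Q$ is bounded by a power of $E$ on every disc of the chain. By (\ref{eq:5.3}) and Cauchy's estimate for the derivative, it is at most $\ee^{-E/4}$ on a real segment in the first disc. The two constants theorem, applied finitely many times, shows that it is exponentially small in $E$ near $t_1$, both at the beginning and at the end of the path. Since $Q$ is entire, in the limit $P$ returns to its initial germ.

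By (\ref{eq:3.5}) it follows that $g'(x(t-\ii\vartheta))=g'(x(t))$ near $t_1$. Since $g''(a_+)\ne0$, we get $x(t-\ii\vartheta)=x(t)$ near $t_1$, and hence for all $t\ge t_1$. Now (\ref{eq:5.5}) gives $\ee^{\ii\lambda_+\vartheta}=1$, that is $\lambda_+/\lambda_-\in\ZZZ$. This contradicts Lemma \ref{lem:ratio}.\EP

\subsection{Choice of the frequency vector and of the forcing}

Take $\Omega_0$ so large that every $\Omega\ge\Omega_0$ belongs to $(k\alpha_1,k\alpha_2)$ for some integer $k\ge1$. Choose a small $\delta$, then $\tau$ and $\Omega$ as in Lemma \ref{lem:fourier}, and then such a $k$. By (\ref{eq:5.1}), the equations
\begin{equation}
\oo\cdot\nn=\delta,\qquad\oo\cdot k\nn'=\Omega
\label{eq:5.6}
\end{equation}
define a vector of $U$. Now keep $\tau$ and $k$ fixed, and regard (\ref{eq:5.6}) as the definition of $\delta$ and $\Omega$ in terms of $\oo$. By continuity, (\ref{eq:5.2}) and the bound $k\le CE$ hold for all $\oo$ in a non-empty open set $U'\subset U$, on which $\delta$ is as small as we wish.

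\begin{lemma}\label{lem:main}
Let $\oo\in U'$ be non-resonant, and let $f$ be given by Lemma \ref{lem:rigid} with $r=\ee^{-b/(2\delta)}$. Then $\|f+\mu(f)\|_\xi<\kappa$, and every confined solution for $f(\pps+\oo t)+\mu(f)$, with any $\pps$, satisfies the hypotheses of Lemma \ref{lem:exp}.
\end{lemma}

\prova By (\ref{eq:3.3}), $\|f+\mu(f)\|_\xi\le3\kappa/4+6r<\kappa$. Let $x$ be a confined solution. After a translation of time we may assume that $\nn\cdot\pps\in2\pi\ZZZ$. Then $|F-F^*|\le8r$, and Lemma \ref{lem:first} applies to $x$.

Let $z$ be a peak for $x$. We first compare $P$ with $P^*$ near $z$. By (\ref{eq:3.8}), with $x^*$ as the base solution, and by Lemma \ref{lem:first}(b),
\[
\int_{z-\rho}^{z+\rho}P^*|x-x^*|^{\gotn}\der t\le C\rho\, r\,\ee^{6E}+C\ee^{6E-b/\delta}\le\ee^{-b/(3\delta)}.
\]
For $|t-z|\le b/(6\delta)$ we have $P^*\ge\ee^{-b/(6\delta)}$. Since $x-x^*$ has bounded derivative, on that interval $|x-x^*|^{\gotn+1}\le C\ee^{-b/(6\delta)}$. Set
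\[
b_1=\min\Big\{\frac{b}{6(\gotn+1)},\ \frac b{24}L\Big(\frac b{24}\Big)\Big\},
\]
which does not depend on $\sigma$. By (\ref{eq:3.4}), $|u-u^*|\le C\ee^{-b_1/\delta}$ for $|t-z|\le b/(12\delta)$. On the rest of $[z-\rho,z+\rho]$, both $P/P(z)$ and $P^*$ are at most $\ee^{6E-b_1/\delta}$, by Lemma \ref{lem:first}(b) with $y=b/24$. Therefore
\[
\int_{-\rho}^{\rho}\Big|\frac{P(z+t)}{P(z)}-P^*(t)\Big|\der t\le C\delta^{-2}\ee^{6E-b_1/\delta}\le\ee^{-b_1/(2\delta)}.
\]
Let $p^*$ be the probability density proportional to $P^*$ on $[-\rho,\rho]$. The last bound and (\ref{eq:5.2}) give
\[
|\hat p_z(\Omega)-\ee^{\ii\Omega z}\hat p^*(\Omega)|\le2\ee^{-b_1/(2\delta)},\qquad|\hat p^*(\Omega)|\ge\frac{\ee^{-7E}}{2\rho}\ge\ee^{-8E}.
\]

If $z'=z+2\pi j/\delta$ is another peak, Lemma \ref{lem:rigid} for the mode $k\nn'$ yields
\[
|\hat p_z(\Omega)-\hat p_{z'}(\Omega)|\le C\ee^{CE-b/(4\delta)}\le\ee^{-b_1/(2\delta)}.
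\]
Hence, for $32\sigma\le b_1$, the irrational number $\beta=\Omega/\delta$ satisfies
\[
|\ee^{2\pi\ii j\beta}-1|\le5\ee^{-b_1/(4\delta)} .
\]
The integer $N_0$ of Lemma \ref{lem:step} does not depend on $\delta$. So for $\delta$ small we can apply Lemma \ref{lem:gap} with $M=6N_0^4$. With $T=2\pi R/\delta$, the distance between two peaks is either at most $T/M$ or at least $T$. Since $8\pi/\delta\le4T/M$, Lemmas \ref{lem:first}(a) and \ref{lem:blocks}(b) give $H(2L_0,\ell,N_0^4\ell)$, with
\[
\ell=6T/M\ge12\pi/\delta .
\]
It remains to check (\ref{eq:4.1}). The first inequality is clear for $\delta$ small. For the second, write the finitely many vectors with $0<|\tilde{\nn}|<N_0$ in the basis $\nn,\nn'$. By (\ref{eq:5.1}) they all satisfy $|\oo\cdot\tilde{\nn}|\ge\delta>1/\ell$ when $\delta$ is small.\EP

\section{Proof of the theorems}
\label{sec:6}

\noindent\textit{Proof of Theorem \ref{thm:1}.} Let $\mathcal O$ be the union of the sets $U'$ over all balls $U$; it is open and dense. For non-resonant $\oo\in\mathcal O$ take as forcing term the function $f+\mu(f)$ of Lemma \ref{lem:main}. It is critical for every phase. In particular confined solutions exist for every phase, and they satisfy $|x|\le r_0/2$ by Lemma \ref{lem:comp}.

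The data $(\pps,x(0),\dot x(0))$ of the confined solutions form a compact invariant set $\mathcal K$. By (\ref{eq:3.4}), $u(0)$ is a continuous function on $\mathcal K$. For an ergodic invariant probability measure $\mathfrak m$ on $\mathcal K$, set $\chi(\mathfrak m)=\int u(0)\,\der\mathfrak m$. Birkhoff's theorem and Lemmas \ref{lem:exp} and \ref{lem:main} give $|\chi(\mathfrak m)|\ge L_0$.

Let $\mathcal M\subset\mathcal K$ be any minimal set. If $\chi$ had the same sign for all ergodic measures on $\mathcal M$, the averages of $u$ over sufficiently long time intervals would be uniformly bounded away from zero on $\mathcal M$, contrary to Lemma \ref{lem:crit}. Hence $\mathcal M$ carries ergodic measures $\mathfrak m_\pm$ with $\pm\chi(\mathfrak m_\pm)>0$. Both have support $\mathcal M$, and both project to the normalised Lebesgue measure on $\TTT^2$. An almost periodic solution would generate a uniquely ergodic minimal set, so (i) is proved.

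Let $X(\pps)$ be the largest value of $x(0)$ on the fibre of $\mathcal K$ over $\pps$. This function is upper semicontinuous. For $\mathfrak m_+$-almost every solution $x$ we have $\Lambda(t)/t\to\chi_+:=\chi(\mathfrak m_+)\in(0,1]$ as $t\to\pm\infty$; in particular $P(t)\to0$ as $t\to-\infty$. Let $y$ be any confined solution with the same phase, and let $w=y-x$. Integrating (\ref{eq:3.7}) from $-\infty$ gives $v\le0$. Since $w$ is bounded and $\dot w+(4-u)w=v$, we obtain $w\le0$. Thus $x(t)=X(\pps+\oo t)$ for all $t$.

By (\ref{eq:3.6}) the variational system is triangular, and its diagonal entries have averages $-\chi_+$ and $\chi_+-4$. It is therefore Lyapunov regular, with these two negative exponents. Lyapunov's theorem on stability in the first approximation gives the attraction property. This proves (ii).

Finally, for almost every $\pps$ the set $\mathcal M$ contains the data of $X(\pps+\oo t)$, and also those of a solution $y$ for which $\Lambda(t)/t$ has a negative limit. The two solutions are distinct and ordered, so they cannot touch, and $y(0)<X(\pps)$. Both points lie in the support of $\mathfrak m_+$. Hence, in every neighbourhood of $\pps$, the function $X$ takes values arbitrarily close to $X(\pps)$, and values arbitrarily close to $y(0)$, on sets of positive measure. This proves (iii).\EP

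For the varactor equation the conclusion is global: if $\kappa$ is small, there is no almost periodic solution at all. To see this, it suffices to check that every bounded solution is confined. Passing to limits of translates, we may assume that its infimum, or its supremum, is attained at $t=0$. At a minimum $g(x(0))\le\|F\|_\infty$. At a maximum, (\ref{eq:3.1}) gives both $x(-s)\ge x(0)-s\|F\|_\infty/4$ for $s\ge0$ and $\int_0^\infty\ee^{-4s}g(x(-s))\,\der s\le\|F\|_\infty/4$. So both extreme values tend to zero with $\|F\|_\infty$.

\medskip
\noindent\textit{Proof of Theorem \ref{thm:2}.} For (b), intersect the set of non-resonant vectors with the sets $\mathcal O\times\RRR^{d-2}$, over non-exceptional rational $\e\le1$ and integer values of $\xi$ and $1/\kappa$. Then use forcing terms which depend only on the first two angles.

For (a) we use the solution of the range equation in \cite[Section 3]{G}. For Bryuno $\oo$, for $c$ in a neighbourhood of $c_0$ depending only on $g$, and for $\e$ small, it provides an analytic function $Y_c(\pps)=O(\e)$ and a constant $\Gamma(c)$, both continuous in $c$, such that $y_c(t)=c+Y_c(\pps+\oo t)$ solves (\ref{eq:1.1}) with $f+\Gamma(c)$ in place of $f$. The estimates there involve $f$ only through an exponential bound on its Fourier coefficients, so they are uniform for $\|f-g(c_0)\|_\xi\le1$.

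Take $\e_0$ so small that $|Y_c|<r_0/4$ for $|c-c_0|\le3r_0/4$, and pass to the normalised equation. If $\Gamma$ vanishes for one of these $c$, then $y_c$ is the required solution. Suppose that $\Gamma>0$ throughout, and let $x$ be a solution with $|x|\le r_0/2$. Let $c$ be the least value such that $x\le y_c$ on $\RRR$. It exists and is larger than $-3r_0/4$. By (\ref{eq:3.2}),
\[
x=\mathcal T_Fx\le\mathcal T_Fy_c=y_c-\Gamma(c)/4 ,
\]
so $c$ can be decreased, a contradiction. If $\Gamma<0$ throughout, the same argument applies to the largest $c$ such that $y_c\le x$.\EP

\section{Conclusions and open problems}
\label{sec:7}

Near an extremum of the mechanical force, large damping does not make up for the lack of a Diophantine condition. At the critical value of the average, where bounded motions first appear, one finds a response solution if $\oo$ is Bryuno, while for generic $\oo$ one may find a strange attractor instead. Two frequencies are enough, and this is the least possible number: for a periodic forcing the largest confined solution is periodic.

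We have not identified the optimal condition on $\oo$. The set $\mathcal O$ comes from a compactness argument, and the freedom to move $\oo$ is used in (\ref{eq:5.6}) to make $\Omega$ a frequency of the forcing. We conjecture that for $d=2$ the conclusion of Theorem \ref{thm:2}(b) holds for every non-resonant vector which is not Bryuno. A quantitative form of Lemma \ref{lem:fourier}, at a prescribed $\Omega$, would be a first step.

The forcing term in Theorem \ref{thm:1} depends on $\e$. We do not know whether a single zero-average forcing can produce strange attractors along a sequence $\e\to0$, with only the average being adjusted. Nor do we know whether the forcing can be taken to be a trigonometric polynomial, as in the numerical experiments of \cite{RO}, since the argument of Section \ref{sec:4} uses perturbations with arbitrarily high harmonics.

\end{document}
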